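# Large cluster sets from one explicit function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Carando proved that, on the ball of a separable complex Banach space, the bounded holomorphic functions with a fixed disc about 0 in their cluster set at every possible point form a strongly $\mathfrak c$-algebrable set. We give an elementary one-page proof with explicit generators, valid in finite and infinite dimensions at once. It uses no interpolation theorem, no Aron–Berner extension and no Josefson–Nissenzweig theorem. It also determines the cluster sets exactly, and yields a closed subalgebra and an isometric copy of $\ell_\infty$ in the same set.

## 1. Statement and background

Let $E\neq\{0\}$ be a complex Banach space with open unit ball $B$ and unit sphere $S$. Let $\overline B^{**}$ be the closed unit ball of $E^{**}$. The cluster set of $u\in H^\infty(B)$ at $z\in\overline B^{**}$ is

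$$Cl(u,z)=\bigcap_U\overline{u(U\cap B)},$$

where $U$ runs over the weak-star open neighbourhoods of $z$. Equivalently, it is the set of limits of $u$ along nets in $B$ that converge weak-star to $z$.

Put $K=S$ if $\dim E<\infty$, and $K=\overline B^{**}$ otherwise. Define

$$\mathcal F=\Big\{u\in H^\infty(B):\ \bigcap_{z\in K}Cl(u,z)\text{ contains a disc centred at }0\Big\}.$$

A set of functions is *strongly $\mathfrak c$-algebrable* if, together with $0$, it contains the non-unital algebra generated by an algebraically independent family of cardinality $\mathfrak c$.

**Theorem A** (Alves–Carando [1, Theorems 1.1 and 1.2]). *If $E$ is separable, then $\mathcal F$ is strongly $\mathfrak c$-algebrable.*

### Previous work

For $E=\mathbb C$, examples of functions in $\mathcal F$ are classical. By a theorem of Seidel, the cluster set of an inner function at each of its singular points is the closed unit disc (see [6]).

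The only proof of Theorem A that I know of is the one in [1]. It rests on the Galindo–Miralles interpolation theorem [5]. In infinite dimensions it also uses the Josefson–Nissenzweig theorem, the Aron–Berner extension, and a description of cluster sets through that extension. Its generators interpolate data encoded by a continuum of interval partitions, and polynomials in them are analysed by an ordering of monomials.

In finite dimensions, Matsushima [7] and Alves, Brito and Carando [2] treat radial cluster sets at countably many points. The paper [2] obtains strong algebrability and an isomorphic copy of $\ell_1$, again by interpolation.

### What is new

We replace interpolation by a formula. Let $\Pi=\{\operatorname{Re}\zeta>0\}$, let $\log$ be the principal logarithm on $\Pi$, and put

$$\sigma(\zeta)=\sin(\log\zeta),\qquad \Omega=\sigma(\Pi)=\{\sin\eta:\ |\operatorname{Im}\eta|<\pi/2\}.$$

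The set $\Omega$ is a bounded domain containing $0$.

**Theorem B.** *Let $(x_k)_{k\ge1}$ be dense in $S$. By Hahn–Banach, choose $\varphi_k\in E^*$ with $\|\varphi_k\|=\varphi_k(x_k)=1$. Then*

$$f(x)=\sin\log\sum_{k=1}^\infty\frac{2^{-k}}{1-\varphi_k(x)}$$

*is a holomorphic map $B\to\Omega$, and for every $h\in H^\infty(\Omega)$ and every $z\in K$,*

$$Cl(h\circ f,z)=\overline{h(\Omega)}.\tag{1}$$

Theorem A follows with the generators $fe^{af}$, where $a$ runs over a basis of $\mathbb R$ over $\mathbb Q$.

Obtaining free generators by composing one function with exponentials is a known device of Balcerzak, Bartoszewicz and Filipczak [4, Proposition 7]. See also [3, Theorem 7.5.1] and its use for radial limits in [2]. We prove the version we need. That device alone does not remove interpolation from [1], because it needs a starting function, which Theorem B supplies.

The formula combines two classical ideas. One is the bounded oscillation of functions such as $(1-\zeta)^i$. The other is the recovery of a point mass from a Cauchy transform by dominated convergence.

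Section 2 is the complete proof of Theorems A and B. Section 3 is not needed for it. There we strengthen Theorem A and recover the other two theorems of [1] and its remark on nonseparable spaces.

## 2. The proof

### Proof of Theorem B

Let $g(x)=\sum_k2^{-k}/(1-\varphi_k(x))$. The series converges uniformly on $rB$ for each $r<1$, and each term has positive real part. So $g:B\to\Pi$ and $f=\sigma\circ g:B\to\Omega$ are holomorphic. This gives the inclusion $\subset$ in (1).

For the reverse inclusion, let $U$ be a weak-star open neighbourhood of $z\in K$. Then $U$ meets $S$. In finite dimensions this holds because $z\in S$. In infinite dimensions, $U$ contains a point of $B$ by Goldstine's theorem. The weakly open set $U\cap E$ contains a line through that point, and this line meets $S$. By density, $U$ therefore contains some $x_n$.

Fix $\zeta\in\Pi$, and for $t>0$ put

$$y_t=\frac{x_n}{1+t\zeta}.$$

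Then $y_t\in B$, and $y_t\in U$ for small $t$. Substituting gives

$$t\,g(y_t)=(1+t\zeta)\sum_{k=1}^\infty\frac{2^{-k}}{\zeta+\bigl(1-\varphi_k(x_n)\bigr)/t}.\tag{2}$$

Every denominator has real part at least $\operatorname{Re}\zeta$, so we may let $t\to0$ term by term. Only the terms with $\varphi_k(x_n)=1$ survive, and

$$t\,g(y_t)\longrightarrow\frac c\zeta,\qquad\text{where}\quad c=\sum_{k:\ \varphi_k(x_n)=1}2^{-k}\ \ge\ 2^{-n}.$$

Now take $t=e^{-2\pi j}$ with $j\to\infty$ through the integers. Since the sine has period $2\pi$,

$$f(y_t)=\sigma\bigl(g(y_t)\bigr)=\sigma\bigl(t\,g(y_t)\bigr)\longrightarrow\sigma(c/\zeta).$$

Hence $h(\sigma(c/\zeta))$ lies in the closure of $(h\circ f)(U\cap B)$. As $\zeta$ runs over $\Pi$, so does $c/\zeta$. This closure therefore contains $\overline{h(\Omega)}$, which proves (1). ∎

### Proof of Theorem A

Fix a basis of $\mathbb R$ over $\mathbb Q$; it has cardinality $\mathfrak c$. Let $a_1,\dots,a_m$ be distinct members of it, and let $Q=\sum_\alpha c_\alpha X^\alpha$ be a nonzero polynomial in $m$ variables. Then

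$$Q(fe^{a_1f},\dots,fe^{a_mf})=h\circ f,\qquad h(\lambda)=\sum_\alpha c_\alpha\,\lambda^{|\alpha|}e^{(\alpha_1a_1+\dots+\alpha_ma_m)\lambda}.\tag{3}$$

The real numbers $\alpha_1a_1+\dots+\alpha_ma_m$ are distinct. So the nonzero term with the largest exponent dominates as $\lambda\to+\infty$, and the entire function $h$ is not identically zero. Thus $h(\Omega)\ne\{0\}$, and $h\circ f\neq0$ by (1). This proves algebraic independence.

If $Q$ has no constant term, then $h(0)=0$, so $h$ is nonconstant. By the open mapping theorem, $h(\Omega)$ contains a disc centred at $0$. By (1), this disc lies in $Cl(h\circ f,z)$ for every $z\in K$. Hence $h\circ f\in\mathcal F$. ∎

## 3. Complements

### 3.1. A closed subalgebra and a copy of $\ell_\infty$

Let $\mathbb D$ be the open unit disc.

**Corollary C.** *If $E$ is separable, there is an isometric algebra homomorphism $T:H^\infty(\mathbb D)\to H^\infty(B)$ such that $Cl(Th,z)=\overline{h(\mathbb D)}$ for all $h$ and all $z\in K$. Consequently $\mathcal F\cup\{0\}$ contains a closed subalgebra isometrically isomorphic to $H_0^\infty=\{h\in H^\infty(\mathbb D):h(0)=0\}$. It also contains linear isometric copies of $\ell_\infty$ and $\ell_1$.*

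This contains [1, Theorem 1.4], which treats $E=c_0$, gives an almost isometric copy of $\ell_1$, and lets the discs depend on the point.

*Proof.* The identity $\sin(s+it)=\sin s\cosh t+i\cos s\sinh t$ shows that $\Omega$ is the interior of an ellipse. Let $\rho:\Omega\to\mathbb D$ be a Riemann map and put $Th=h\circ\rho\circ f$. The cluster sets are given by (1), which also shows that $\|Th\|=\|h\|$. By the open mapping theorem, $T(H_0^\infty)\subset\mathcal F\cup\{0\}$.

Multiplication by the variable maps $H^\infty(\mathbb D)$ isometrically onto $H_0^\infty$. Also $\ell_1$, being separable, embeds isometrically in $\ell_\infty$. It remains to recall why $\ell_\infty$ embeds isometrically in $H^\infty(\mathbb D)$.

We use two standard facts [8, Chapters 11 and 17]. The $H^\infty$ norm is the essential supremum of the boundary modulus. Every bounded positive function on the circle with integrable logarithm is the boundary modulus of a function in $H^\infty(\mathbb D)$.

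Partition the circle into nondegenerate arcs $I_1,I_2,\dots$. Choose an integrable $v\ge0$ that is essentially unbounded on each $I_n$, and put

$$u_n=\frac{2^{-n}+v\mathbf 1_{I_n}}{1+v}.$$

Then $\sum_nu_n=1$, $\|u_n\|_\infty=1$ and $|\log u_n|\le n\log2+v$. Take $h_n\in H^\infty(\mathbb D)$ with boundary modulus $u_n$, so that $\|h_n\|=1$.

Finite sums of the $h_n$ with unimodular coefficients have norm at most 1, so $\sum_n|h_n|\le1$ on $\mathbb D$. For $\beta\in\ell_\infty$, the series $\sum_n\beta_nh_n$ therefore converges pointwise and boundedly to a holomorphic function of norm at most $\|\beta\|_\infty$. Evaluating along points where $|h_n|\to1$ shows that this norm is at least $|\beta_n|$, for every $n$. ∎

### 3.2. Uniformly continuous functions

Let $A_u(B)$ be the algebra of uniformly continuous holomorphic functions on $B$. Write $d(w,p)$ for the Lorentz sequence space and $d_*(w,1)$ for the canonical predual of $d(w,1)$. The proof below uses polynomials and weakly null differences like those in [1], but treats all the spaces together.

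**Proposition D** ([1, Theorem 1.3]). *Let $E$ be $\ell_p$ with $1\le p<\infty$, or $d(w,p)^*$ with $1<p<\infty$, or $d_*(w,1)$ with $w\in\ell_s$ for some $1<s<\infty$. The set of $u\in A_u(B)$ whose cluster set at each $x\in B$ contains a disc is strongly $\mathfrak c$-algebrable. Together with $0$, it contains an isometric copy of $\ell_\infty$.*

*Proof.* Each of these spaces has a permutation-invariant lattice norm with $\|e_n\|=1$. Each is continuously included in $\ell_m$ for a large even integer $m$. For the Lorentz cases, this follows by dualising the inclusions $\ell_p\subset d(w,p)$ and $\ell_{s/(s-1)}\subset d(w,1)$.

Put $M=\sup_{x\in B}\sum_n|x(n)|^m$ and partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. For $\beta\in\ell_\infty$, define the continuous polynomial

$$P_\beta(x)=\frac1M\sum_k\beta_k\sum_{n\in N_k}x(n)^m.$$

The supremum $M$ is approached by nonnegative finitely supported vectors, whose supports can be permuted into any $N_k$. Hence $\|P_\beta\|=\|\beta\|_\infty$.

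Suppose $\beta_k\ne0$. Any finitely many functionals converge along a common subsequence of $(e_n)_{n\in N_k}$. So there is a weakly null net of vectors $e_i-e_j$ with $i\ne j$ in $N_k$ and $i,j\to\infty$. For $x\in B$ and $|\lambda|<(1-\|x\|)/2$, along this net,

$$P_\beta\bigl(x+\lambda(e_i-e_j)\bigr)\longrightarrow P_\beta(x)+2\beta_k\lambda^m/M.$$

Thus $Cl(P_\beta,x)$ contains a disc.

Finally, fix $P=P_\beta\neq0$. For every nonconstant entire $h$, we have $h\circ P\in A_u(B)$, and $Cl(h\circ P,x)\supset h(Cl(P,x))$ contains a disc. The argument following (3), with $P$ in place of $f$, shows that the functions $Pe^{aP}$ are the required generators. ∎

### 3.3. Nonseparable spaces

It is remarked in [1] that Theorem A holds for nonseparable $E$ if $K$ is replaced by a weak-star separable subset. Points of the bidual need not attain their norms, so we use almost norming functionals and rapidly decreasing weights.

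**Proposition E.** *Let $E$ be infinite-dimensional and let $A\subset\overline B^{**}$ be nonempty and weak-star separable. There is a holomorphic $f:B\to\Omega$ satisfying (1) for all $h\in H^\infty(\Omega)$ and all $z\in A$. Hence the conclusions of Theorem A and Corollary C hold with $A$ in place of $K$.*

*Proof.* First, $A$ lies in the weak-star closure of a countable set $Z$ of unit vectors of $E^{**}$. It suffices to check this for a single point $z$ with $\|z\|<1$. Let $(v_n)$ be dense in the sphere of a separable infinite-dimensional subspace of $E$, so that $0$ is in its weak closure. Choose $s_n\in[0,2]$ with $\|z+s_nv_n\|=1$. Then $z$ is in the weak-star closure of the points $z+s_nv_n$.

List $Z$ as $(z_k)$, with each point repeated infinitely often. Put $\varepsilon_k=e^{-2\pi k^2}$ and $t_k=e^{-2\pi k^3}$. Choose $\varphi_k\in E^*$ with

$$\|\varphi_k\|\le1-t_k/k,\qquad z_k(\varphi_k)=1-2t_k/k.$$

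On the open unit ball of $E^{**}$, define

$$g(y)=\sum_j\frac{\varepsilon_j}{1-y(\varphi_j)},\qquad F=\sigma\circ g.$$

Fix $\zeta\in\Pi$ and put $y_k=z_k/(1+t_k\zeta)$. The series for $(t_k/\varepsilon_k)g(y_k)$ splits into three parts.

- The term $j=k$ equals $(1+t_k\zeta)/(\zeta+2/k)$, which tends to $1/\zeta$.
- For $j<k$ we have $|1-y_k(\varphi_j)|\ge t_{k-1}/k$. These terms total at most $kt_k/(\varepsilon_kt_{k-1})$ in modulus, which tends to $0$.
- As in (2), the terms $j>k$ total at most $\frac{|1+t_k\zeta|}{\operatorname{Re}\zeta}\sum_{j>k}\varepsilon_j/\varepsilon_k$ in modulus, which tends to $0$.

Since $\log(t_k/\varepsilon_k)\in2\pi\mathbb Z$, it follows that $F(y_k)\to\sigma(1/\zeta)$.

Let $f=F|_B$, and let $U$ be a weak-star open set meeting $A$. It contains a point of $Z$, hence $y_k$ for infinitely many $k$. By uniform convergence, $F$ is weak-star continuous on $r\overline B^{**}$ for each $r<1$. So Goldstine's theorem gives $h(F(y_k))\in\overline{(h\circ f)(U\cap B)}$ for these $k$. In the limit, this closure contains $h(\sigma(1/\zeta))$ for every $\zeta\in\Pi$, which proves (1).

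The proofs of Theorem A and Corollary C used only (1), so they apply unchanged. ∎

## References

1. T. R. Alves and D. Carando, *Holomorphic functions with large cluster sets*, Math. Nachr. 294 (2021), 1250–1261. Theorem numbers refer to arXiv:1906.02270.
2. T. R. Alves, L. Brito and D. Carando, *On sets of extreme functions for Fatou's theorem*, arXiv:2301.09701.
3. R. M. Aron, L. Bernal-González, D. Pellegrino and J. B. Seoane-Sepúlveda, *Lineability: The Search for Linearity in Mathematics*, Chapman & Hall/CRC, 2016.
4. M. Balcerzak, A. Bartoszewicz and M. Filipczak, *Nonseparable spaceability and strong algebrability of sets of continuous singular functions*, arXiv:1301.5162.
5. P. Galindo and A. Miralles, *Interpolating sequences for bounded analytic functions*, Proc. Amer. Math. Soc. 135 (2007).
6. A. J. Lohwater and G. Piranian, *Bounded analytic functions with large cluster sets*, Ann. Acad. Sci. Fenn. Ser. A I 499 (1971).
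7. T. Matsushima, *Bounded holomorphic functions and maps with some boundary behavior*, J. Math. Anal. Appl. 285 (2003).
8. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
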